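\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{named}
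\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\title{Existence of $b^m$-symplectic structures on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lie algebroids of $b^m$-type, introduced by Bischoff, del Pino and Witte, look locally like Scott's $b^m$-tangent bundles, but may have holonomy along the singular hypersurface. For every odd $m\geq 3$ we determine which closed four-manifolds carry a symplectic form on such an algebroid. They are exactly those whose second Stiefel--Whitney class has an integral lift, and every lift occurs as the first Chern class.

In particular, every closed orientable four-manifold carries a Poisson structure which is symplectic away from a connected hypersurface and has the local form $x^3\partial_x\wedge\partial_y+\partial_u\wedge\partial_v$ along it. Without holonomy the existence theorem fails, already for the four-sphere. The main new ingredient is an open book on the three-torus whose pages are the leaves of a transversely affine foliation and whose binding is not null-homologous.
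\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson structure which is symplectic away from a hypersurface $D\subset M$ can often be viewed as a symplectic form on a Lie algebroid that replaces $TM$ near $D$. The basic case is that of log-symplectic structures \cite{GMP}, where the algebroid is the $b$-tangent bundle ${}^bTM$ of vector fields tangent to $D$. Scott \cite{Scott} treated degenerations of order $m$ by fixing a defining function $x$ for $D$ and using the vector fields $X$ for which $X(x)$ is divisible by $x^m$.

Bischoff, del Pino and Witte \cite{BPW,BPW2}, and independently Francis \cite{Francis}, found that Scott's algebroids are not the only ones with this local behaviour. In general there is a holonomy representation $\pi_1(D)\to J^{m-1}\Diff(\RR,0)$, and Scott's algebroids are those for which it is trivial. In this article we show that holonomy completely changes the existence theory of symplectic forms.

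\subsection{The existence problem}

We follow the terminology of \cite{BPW}.

\begin{definition}
Let $D\subset M$ be a closed hypersurface. A Lie algebroid $A\to M$ is of \textbf{$b^m$-type} if its anchor is an isomorphism over $M\setminus D$ and, around each point of $D$, sends a frame of $A$ to
\[
x_1^m\partial_{x_1},\ \partial_{x_2},\ \ldots,\ \partial_{x_n},
\]
in coordinates with $D=\{x_1=0\}$. A \textbf{$b^m$-symplectic structure} is such an algebroid together with a closed non-degenerate form $\omega\in\Omega^2(A)$. It is \textbf{of Scott type} if $A$ is one of Scott's algebroids.
\end{definition}

Much of the literature reserves the name $b^m$-symplectic for structures of Scott type. These are cohomologically obstructed: a closed oriented four-manifold carrying one, with $D\neq\emptyset$, has an indefinite intersection form (Lemma \ref{lem:scott}). This excludes $S^4$, $S^1\times S^3$ and all connected sums of copies of $\CP^2$. The argument uses the triviality of the holonomy, which leaves the following question.

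\begin{question}
Which closed manifolds admit a $b^m$-symplectic structure?
\end{question}

\subsection{The answer in dimension four}

A symplectic algebroid is a symplectic vector bundle, so it has a first Chern class. For odd $m$ this class reduces to $w_2(M)$. Our main result says that in dimension four, for odd $m\geq3$, there is no other constraint.

\begin{namedtheorem}[Theorem \ref{thm:main}]
Let $M$ be a closed connected four-manifold, orientable or not, let $m\geq 3$ be odd, and let $c\in H^2(M;\ZZ)$. Then $M$ admits a $b^m$-symplectic structure $(A,\omega)$ with $c_1(A)=c$ if and only if $c\equiv w_2(M)$ modulo $2$. In that case one can arrange that:
\begin{enumerate}
\item the singular hypersurface $D$ is non-empty and connected;
\item $\omega$ is exact on $M\setminus D$;
\item the holonomy of $A$ consists of linear maps $x\mapsto \pm 2^{j/(m-1)}x$, with $j\in\ZZ$.
\end{enumerate}
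\end{namedtheorem}

On an orientable four-manifold $w_2$ always has an integral lift. We therefore obtain a statement which does not mention algebroids.

\begin{namedtheorem}[Corollary \ref{cor:poisson}]
Let $m\geq3$ be odd. Every closed connected orientable four-manifold carries a Poisson structure which is symplectic away from a connected hypersurface and which, around each point of that hypersurface, has the form
\[
x^m\,\partial_x\wedge\partial_y+\partial_u\wedge\partial_v .
\]
\end{namedtheorem}

No hypothesis is made on the fundamental group, the intersection form or the smooth structure. The four-sphere shows that Theorem \ref{thm:main} holds for no other value of $m$, and that the holonomy cannot be removed.

\begin{namedtheorem}[Corollary \ref{cor:sphere}]
The sphere $S^4$ admits a $b^m$-symplectic structure if and only if $m$ is odd and $m\geq3$. It admits none of Scott type.
\end{namedtheorem}

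\subsection{Affine books}

We first cut $M$ along a hypersurface $D$ into Weinstein domains whose boundaries match. Such a decomposition gives a $b^m$-symplectic structure as soon as the characteristic flow on $D$ is transverse to a transversely affine foliation (Proposition \ref{prop:unfold}). An open book provides this foliation away from its binding $K_0$, so the problem is to remove the binding.

Capping the pages off with discs does this, but it changes $M$ by a surgery along $K_0$. We instead glue $M\setminus K_0$ to the complement of a second binding, which lies in $S^1\times S^3$. If that binding is a circle generating the fundamental group, then its complement is again a neighbourhood of a circle, and $M$ does not change.

The binding of an ordinary open book bounds a page, so it cannot be such a generator. We therefore introduce \emph{affine books}, in which the pages are replaced by the leaves of a transversely affine foliation. From the lattice spiral
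\[
(1,0),\quad (0,1),\quad (-1,-1),\quad (2,0)
\]
we construct an affine book on $\TT^3\subset S^1\times S^3$ whose binding generates $H_1(S^1\times S^3;\ZZ)$ (Proposition \ref{prop:torus}). The spiral fails to close up by a factor of $2$, and this factor becomes the holonomy of the algebroid.

\subsection*{Relation to other work}

The obstructions for log-symplectic structures are due to M\u{a}rcu\c{t} and Osorno Torres \cite{MO} and to Cavalcanti \cite{Cav}. The latter also showed that a simply connected four-manifold becomes log-symplectic after a connected sum with $S^2\times S^2$. For structures of Scott type see \cite{GMW,Klaasse}. Symplectic forms on algebroids with holonomy are studied in \cite{BPW} and by Bischoff and Witte \cite{BW}, who construct families with non-trivial symplectic variation.

Other degenerate symplectic structures are known to exist on all closed oriented four-manifolds. Cannas da Silva \cite{CdS} constructed folded symplectic forms, which do not define Poisson structures. Baykur \cite{Baykur} showed that the two sides of the fold can be taken to be Stein, and Breen \cite{Breen} extended this to higher dimensions. Lanius's gluing theorem \cite{Lanius} turns such a decomposition into a scattering-symplectic structure, whose Poisson bivector vanishes identically along the hypersurface. The Poisson structures of Corollary \ref{cor:poisson} vanish nowhere.

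Several steps of our proof adapt known constructions.
\begin{itemize}
\item Without holonomy, Proposition \ref{prop:unfold} is the gluing along cosymplectic boundaries of \cite{Cav,FMM}. The symplectic form on the ends is familiar from the study of taut and Anosov foliations \cite{ET,Mitsumatsu}.
\item For orientable $M$, and without control of the Chern class, Proposition \ref{prop:contact} is Baykur's theorem. Our proof follows the strategy of \cite{Baykur,EF}.
\item The handles of Lemma \ref{lem:cap} are those of Eliashberg \cite{Eli04} and Wendl \cite{Wendl}. The handle of Lemma \ref{lem:handle} is Mart\'inez Torres's variant \cite{MT} of the Weinstein handle.
\item Closed lattice polygons describe Birkhoff sections of the geodesic flow of a flat torus \cite{Dehornoy}. Closing up a foliation by an expansion goes back to Hirsch \cite{Hirsch}.
\end{itemize}
To our knowledge, Proposition \ref{prop:torus} and its use to remove a binding without changing the four-manifold are new.

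\subsection*{Structure of the article}

Section \ref{sec:obs} contains the necessary conditions. In Section \ref{sec:folded} we construct $b^m$-symplectic structures from symplectic manifolds with boundary. In Section \ref{sec:contact} we cut four-manifolds into Weinstein domains. Affine books and the two handle attachments appear in Section \ref{sec:books}, and the book on the three-torus in Section \ref{sec:torus}. In Section \ref{sec:proof} we prove the main theorem.

Throughout, $\TT=\RR/\ZZ$, and boundaries are oriented with the outward normal first. On the plane we use polar coordinates $(a,\psi)$ with $a=\pi r^2$ and $\psi\in\TT$, so that the area form is $da\wedge d\psi$. We write $B_\delta=\{a\leq\delta\}$, and $B^n$ for the closed $n$-ball.

\section{Obstructions}\label{sec:obs}

In this section we collect the necessary conditions. For Scott's algebroids, the first one is essentially contained in \cite{Klaasse}.

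\begin{lemma}\label{lem:bundle}
Let $A\to M$ be a Lie algebroid of $b^m$-type.
\begin{enumerate}
\item As a vector bundle, $A$ is isomorphic to $TM$ if $m$ is even, and to ${}^bTM$ if $m$ is odd.
\item If ${}^bTM$ is orientable, then $w_2({}^bTM)=w_2(M)$.
\end{enumerate}
Hence, if $A$ is symplectic, then $M$ is almost complex when $m$ is even, and $c_1(A)\equiv w_2(M)$ when $m$ is odd.
\end{lemma}

\begin{proof}
Choose a tubular neighbourhood of $D$, with fibre coordinate $t$ defined up to sign. By \cite[Section 2.1]{BPW} there is a hyperplane field $\xi$, tangent to $D$, such that $A=\xi\oplus\langle t^m\partial_t\rangle$ near $D$. Let $j=\lfloor m/2\rfloor$, and let $\chi\geq0$ be a function which is supported near $D$ and positive on $D$. Consider the map which is the identity on $\xi$ and sends $t^m\partial_t$ to $(t^{2j}+\chi)\,t^{m-2j}\partial_t$. It agrees with the anchor outside the support of $\chi$, and it is an isomorphism onto $TM$ or ${}^bTM$, according to the parity of $m$.

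For (2), let $f$ be a section of a line bundle $L$ which vanishes transversely and exactly along $D$, and let $\nabla$ be a connection on $L$. The map $TM\oplus\RR\to L$ given by $(X,r)\mapsto\nabla_Xf-rf$ is surjective with kernel ${}^bTM$. Thus $w(M)=w({}^bTM)(1+w_1(L))$, and the claim follows from $w_1({}^bTM)=0$.
\end{proof}

The second condition is the argument of \cite{MO,Cav}, which works for every $m$.

\begin{lemma}\label{lem:scott}
Let $M^{2n}$ be closed and oriented, with a $b^m$-symplectic structure of Scott type and $D\neq\emptyset$. Then there are classes $\mathsf a,\mathsf b\in H^2(M;\RR)$ with $\mathsf b^2=0$ and $\mathsf a^{n-1}\mathsf b\neq0$.
\end{lemma}

\begin{proof}
Near $D$ we can write $\omega=\beta+\sum_{r=1}^m x^{-r}dx\wedge\alpha_r$, where $\beta$ is a smooth closed form and the $\alpha_r$ are closed forms on $D$; see \cite{Scott} or \cite[Section 7.3]{BPW}. Non-degeneracy says that $\alpha_m\wedge\beta^{n-1}$ is a volume form on $D$. Let $\chi(x)\geq0$ be a cut-off function equal to $1$ near $x=0$. Let $\mathsf a$ be the class of the smooth closed form $\omega-\chi(x)\sum_r x^{-r}dx\wedge\alpha_r$. Let $\mathsf b$ be the class of $\chi(x)\,dx\wedge\alpha_m$, taken near a single component $D_1$ of $D$. Then $\mathsf b^2=0$, and $\mathsf a^{n-1}\mathsf b$ evaluates to $\pm\int\chi\,dx\cdot\int_{D_1}\alpha_m\wedge\beta^{n-1}\neq0$.
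\end{proof}

\section{Folded domains}\label{sec:folded}

In this section we reduce the existence problem to a question about compact symplectic manifolds with boundary.

\subsection{Cutting along a hypersurface}

Cutting a closed four-manifold $M$ along a hypersurface $D$ produces a compact manifold $W$ and a free involution $\tau$ of $\partial W$. We write $M=W/\tau$, and $\pr:\partial W\to D$ for the double cover. Choosing an outward normal gives $TW|_{\partial W}=\RR\oplus T\partial W$. Identifying the fibres over $\partial W$ by $\mathrm{id}\oplus d\tau$, we obtain from $TW$ a vector bundle $E\to M$. It is isomorphic to ${}^bTM$, with the inward normal corresponding to $t\partial_t$.

Suppose now that $(W,\omega)$ is symplectic and oriented by $\omega^2$. We always write $\beta$ for the pullback of $\omega$ to $\partial W$. A one-form $\eta$ on $\partial W$ is \textbf{positive} if $\eta\wedge\beta>0$. We will use two standard facts.
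\begin{itemize}
\item If $Z$ is an outward pointing vector field, then $\iota_Z\omega$ is positive. Indeed, $\iota_Z\omega\wedge\omega=\frac12\iota_Z\omega^2$.
\item If $\eta$ is positive, then there is a collar $(-\epsilon,0]\times\partial W$ on which
\begin{equation}\label{eq:collar}
\omega=\beta+d(s\eta).
\end{equation}
This is the neighbourhood theorem for hypersurfaces. Since positivity is a convex condition, it also applies to a form $\eta$ given only near a compact subset of $\partial W$.
\end{itemize}

\begin{definition}
A \textbf{folded domain} $(W,\omega,\tau)$ is a compact symplectic four-manifold, possibly disconnected, with a free orientation-preserving involution $\tau$ of $\partial W$ such that $\tau^*\beta=\beta$. Its \textbf{closure} is $M=W/\tau$ and its \textbf{fold} is $D=\partial W/\tau$.
\end{definition}

This is the gluing datum for a folded symplectic form \cite{CGW}. The orientation of $\partial W$ and the form $\beta$ descend to $D$. Using the collar \eqref{eq:collar} of a $\tau$-invariant positive form, $E$ becomes a symplectic vector bundle. The class $c_1(E)\in H^2(M;\ZZ)$ does not depend on this choice.

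\subsection{From affine foliations to algebroids}

\begin{definition}
A \textbf{positive affine form} on the fold $D$ is a pair of one-forms $(\alpha,\theta)$ with
\[
d\theta=0,\qquad d\alpha=\theta\wedge\alpha,\qquad \alpha\wedge\beta>0 .
\]
\end{definition}

In other words, $\ker\alpha$ is a transversely affine foliation which is transverse to the characteristic line field $\ker\beta$.

\begin{proposition}\label{prop:unfold}
Let $(W,\omega,\tau)$ be a folded domain whose fold carries a positive affine form $(\alpha,\theta)$, and let $m=k+1\geq3$ be odd. Then the closure carries a $b^m$-symplectic structure with singular hypersurface $D$ and $c_1(A)=c_1(E)$. The complement of $D$ is $W$ with a cylindrical end attached, and the symplectic form there extends $\omega$. The holonomy along a loop $\gamma\subset D$ is $x\mapsto\pm\exp(\frac1k\int_\gamma\theta)\,x$.
\end{proposition}

\begin{proof}
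Pull $\alpha$ and $\theta$ back to $\partial W$. On $\RR\times\partial W$ consider the closed form
\begin{equation}\label{eq:end}
\beta+d(s\alpha)=\beta+\sigma\wedge\alpha,\qquad \sigma=ds+s\theta .
\end{equation}
Its square is $2\,ds\wedge\alpha\wedge\beta$, so it is symplectic for all $s$. By \eqref{eq:collar} it extends $\omega$ to $\widehat W=W\cup([0,\infty)\times\partial W)$.

Let $\nu$ be the quotient of $\RR\times\partial W$ by $(t,y)\mapsto(-t,\tau y)$. This is a line bundle over $D$, and the complement of its zero section is $\{t>0\}\times\partial W$. Glue $\nu$ to $\widehat W$ by $s=t^{-k}$. The result is diffeomorphic to $W/\tau$. In the coordinate $t$ we have
\[
\sigma=-\frac{k}{t^{k+1}}\Big(dt-\frac tk\,\theta\Big),
\]
and since $k$ is even this expression is invariant under $(t,y)\mapsto(-t,\tau y)$.

As $\theta$ is closed, $\xi=\ker(dt-\frac tk\theta)$ is a foliation of $\nu$. It has $D$ as a leaf, with the stated holonomy. The vector fields in $\Gamma(\xi)+\langle t^{k+1}\partial_t\rangle$ are therefore the sections of a Lie algebroid $A$ of $b^{k+1}$-type. Over $\nu$, its dual is spanned by $\sigma$ and the pullback of $T^*D$. Hence \eqref{eq:end} is a smooth non-degenerate section of $\wedge^2A^*$. It is closed, because it is closed on a dense set.

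Finally, in the splitting $A=\RR\oplus TD$ determined by $\sigma$, the form $\beta+\sigma\wedge\alpha$ does not depend on $s\in[0,\infty]$. Since $\sigma=ds$ at $s=0$, this identifies $A$ with $E$ as a symplectic vector bundle.
\end{proof}

\begin{remark}\label{rem:local}
Locally on $D$ we can write $\theta=dh$, $\alpha=e^h dz$ and $\beta=du\wedge dv$, where $(z,u,v)$ are coordinates. With $x=te^{-h/k}$ and $y=-kz$, the form \eqref{eq:end} becomes $x^{-m}dx\wedge dy+du\wedge dv$.
\end{remark}

\section{Folds of contact type}\label{sec:contact}

In this section we extend Baykur's decomposition theorem to non-orientable manifolds, with control of the Chern class.

\subsection{Results from contact topology}

Contact structures are positive and co-oriented. A Weinstein two-handle is attached along a Legendrian knot with framing $\tb-1$, and it changes the boundary by Legendrian surgery. An oriented four-dimensional one-handlebody is a Weinstein filling of the unique tight contact structure $\zeta_{\rm st}$ on its boundary. We also need the following results.

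\begin{enumerate}
\item[(C1)] Overtwisted contact structures on a closed connected three-manifold which are homotopic as plane fields are isotopic \cite{Eli89}.

\item[(C2)] Let $T$ be a cobordism obtained by attaching two-handles to $[0,1]\times Y$, with $Y$ a closed connected oriented three-manifold, and let $J$ be an almost complex structure on $T$. Then $Y$ has an overtwisted contact structure for which the handles are Weinstein handles and the resulting almost complex structure is homotopic to $J$. This is Eliashberg's existence theorem; see \cite{Eli89} and \cite[Chapter 13]{CE}. It rests on the fact that, in an overtwisted manifold, a link can be made Legendrian with any contact framing and any rotation numbers of the correct parity.

\item[(C3)] Plane fields with $c_1=0$ on $\#^r(S^1\times S^2)$ are classified up to homotopy by the invariant $d_3$, whose values differ by integers \cite{Gompf}. Let $\zeta_-$ be the overtwisted structure on $S^3$ supported by the negative Hopf band. Connected sum with $\zeta_-$ raises $d_3$ by one. The core of the band is a Legendrian unknot with $\tb=1$, and Legendrian surgery on it gives $(S^1\times S^2,\zeta_{\rm st})$. See \cite{DGS,EF}.

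\item[(C4)] Every closed connected contact three-manifold $Y$ is supported by an open book with connected binding $K_0$ and fibration $\psi:Y\setminus K_0\to\TT$, and contact structures supported by the same open book are isotopic \cite{Giroux}. By the construction of \cite{TW}, there is therefore a contact form $\lambda$ with $d\psi\wedge d\lambda>0$ on $Y\setminus K_0$, which near $K_0$ has the form $(N-a)\,d\varphi+a\,d\psi$. Here $(\varphi,a,\psi)$ are coordinates on $\TT\times B_\epsilon$ and $N>0$ is a constant.
\end{enumerate}

Chern classes will be compared using the following consequence of Poincar\'e duality. If $G\subset M$ is a compact subpolyhedron with the homotopy type of a graph, then $H^2(M,M\setminus G;\ZZ)=0$. Therefore
\begin{equation}\label{eq:inj}
H^2(M;\ZZ)\longrightarrow H^2(M\setminus G;\ZZ)\quad\text{is injective.}
\end{equation}

\subsection{Moving a handle across the fold}

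Let $M=W/\tau$, with $W$ oriented and $\tau$ orientation-preserving. Suppose that $W=W_1\cup h$, where $h$ is a handle of index $j$ whose belt region $R=h\cap\partial W$ is disjoint from $\tau R$. Detach $h$ from $W_1$, reverse its orientation, and attach it to $W_1$ as a handle of index $4-j$ by the map $\tau:R\to\tau R$. We say that the resulting manifold $W'$ is obtained by \textbf{transferring} $h$.

The boundary $\partial W'$ is obtained from $\partial W$ by surgery on the belt sphere of $h$ and on its image under $\tau$. It therefore inherits an involution $\tau'$. We have $W'/\tau'=M$, because both quotients are obtained from $W_1\sqcup h$ by the same identifications. Several handles can be transferred at once if the union of their belt regions is disjoint from its image under $\tau$.

\subsection{The decomposition}

\begin{proposition}\label{prop:contact}
Let $M$ be a closed connected four-manifold and let $c\in H^2(M;\ZZ)$ be a lift of $w_2(M)$. Then $M$ is the closure of a folded domain $(W,\omega,\tau)$ such that $\omega$ is exact, $c_1(E)=c$, the fold is non-empty and connected, and $\beta=d\lambda$ for a contact form $\lambda$ as in {\rm(C4)}.
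\end{proposition}

\begin{proof}
\emph{Step 1: a smooth decomposition.} Let $D\neq\emptyset$ be the zero set of a transverse section of $\det TM$, and cut along it. The section orients $W$, and $\tau$ preserves the boundary orientation. Every component of $W$ has boundary, so $W$ has a handle decomposition without four-handles. The belt spheres of the three-handles form a finite set, which we may take to be disjoint from its image under $\tau$. Transferring these handles turns them into one-handles.

We may thus assume that $W=V\cup h_1\cup\dots\cup h_r$, where $V$ is a union of one-handlebodies and the $h_i$ are two-handles. Each component of $W$ now has connected boundary. Since $M$ is connected, so is $D$.

\emph{Step 2: the two-handles.} Let $\Lambda\subset\partial W$ be the link of belt circles of the $h_i$. By general position, $\Lambda\cap\tau\Lambda=\emptyset$. Let $T$ be obtained from $[0,1]\times D$ by attaching the $h_i$, upside down, to $\{0\}\times D$ along $\pr(\Lambda)$. It is a cobordism made of two-handles, from a connected three-manifold $Y$ to $D$. It has a double cover $\widetilde T$, obtained from $[0,1]\times\partial W$ by attaching handles $h_i$ along $\Lambda$ and handles $\tau h_i$ along $\tau\Lambda$.

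The part of $\widetilde T$ formed by the cylinder and the $h_i$ is a copy of $C=W\setminus\Int V$. The covering map restricts to an immersion $C\to T$, which descends to a map
\[
f: M\setminus\Int V=C/\tau\longrightarrow T\qquad\text{with}\qquad f^*TT=E .
\]
Both spaces deformation retract onto the union of $D$ and the cocores of the $h_i$, so $f$ is a homotopy equivalence. By Lemma \ref{lem:bundle}, the restriction of $c$ corresponds under $f$ to an integral lift of $w_2(T)$. As $T$ has the homotopy type of a three-complex, this lift is the first Chern class of an almost complex structure.

Apply (C2) to $T$, and lift the resulting Weinstein structure to $\widetilde T$. Attaching the handles $\tau h_i$ before the handles $h_i$, we find that $C$ is a Weinstein cobordism
\[
\text{from }(\partial V,\zeta_V)\text{ to }(\partial W,\pr^*\zeta),
\]
for some contact structures $\zeta_V$ on $\partial V$ and $\zeta$ on $D$. This makes $E$ a complex vector bundle over $M\setminus\Int V$, whose first Chern class is the restriction of $c$. In particular $c_1(\zeta_V)=c|_{\partial V}=0$, because $H^2(V;\ZZ)=0$.

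We may replace the contact structure on $Y$ by its connected sum with $\zeta_-$, formed away from the attaching link. This changes the almost complex structure on $T$ only near an arc, and so it preserves the Chern class. It adds at least one summand $\zeta_-$ to each component of $(\partial V,\zeta_V)$. After doing this sufficiently often, (C1) and (C3) show that on each component of $\partial V$ the structure $\zeta_V$ is isotopic to the connected sum of $\zeta_{\rm st}$ with a positive number of copies of $\zeta_-$.

\emph{Step 3: the one-handlebody.} Let $U\subset\partial V$ be the Legendrian unlink consisting of the unknot of (C3) in each summand $\zeta_-$. After a small Legendrian isotopy, $U$ misses the attaching circles of the $h_i$. It then sweeps out cylinders in $C$ which end on a Legendrian link in $\partial W$, again denoted by $U$. After a further small isotopy, $U\cap\tau U=\emptyset$.

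Push disjoint spanning discs of $U$ into $V$. Together with the cylinders, they form properly embedded discs in $W$. Their tubular neighbourhoods are two-handles with belt link $U$. The framing induced on $U$ is the Seifert framing in $\partial V$, which is $\tb-1$. Removing these handles from $W$ leaves $V'\cup h_1\cup\dots\cup h_r$, where $V'$ is again a union of one-handlebodies. Its boundary $\partial V'$ is obtained from $(\partial V,\zeta_V)$ by Legendrian surgery on $U$. By (C3) the resulting contact structure is $\zeta_{\rm st}$, so $V'\cup h_1\cup\dots\cup h_r$ is a Weinstein domain.

Now transfer the removed handles. They are attached along $\tau U$ with framing $\tb-1$, so the new manifold $W'$ is still a Weinstein domain. Its contact boundary is obtained from $(\partial W,\pr^*\zeta)$ by Legendrian surgery on $U\cup\tau U$. It is therefore the double cover of the contact manifold $(D',\zeta')$ obtained from $(D,\zeta)$ by Legendrian surgery on $\pr(U)$. The new fold $D'$ is connected.

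\emph{Step 4: the contact form.} Choose a contact form $\lambda$ for $\zeta'$ as in (C4). Enlarge $W'$ inside its completion until the Liouville form restricts on the boundary to a large constant multiple of $\pr^*\lambda$, and divide by that constant. This gives a folded domain with $\beta=d\lambda$.

Up to homotopy, the complex bundle $E$ of Step 2 has been changed only near the union of $V$ and the cylinders over $U$. This union has the homotopy type of a graph, so $c_1(E)=c$ by \eqref{eq:inj}.
\end{proof}

\section{Affine books}\label{sec:books}

In this section we allow a positive affine form to have singularities like those of an open book. We then describe two handle attachments which are compatible with affine forms.

\begin{definition}
An \textbf{affine book} on the fold $D$ of a folded domain consists of a link $K\subset D$, called the \textbf{binding}, a closed one-form $\theta$ on $D$, and a one-form $\alpha$ on $D\setminus K$, such that:
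\begin{enumerate}
\item $d\alpha=\theta\wedge\alpha$ and $\alpha\wedge\beta>0$ on $D\setminus K$;
\item each component of $K$ has a neighbourhood $\TT\times B_\epsilon$, over which $\pr$ is trivial, with coordinates $(\varphi,a,\psi)$ in which
\begin{equation}\label{eq:binding}
\theta=0,\qquad \alpha=d\psi,\qquad \beta=da\wedge(d\psi-\rho\,d\varphi),
\end{equation}
for some constant $\rho>0$.
\end{enumerate}
We orient $K$ by $\partial_\varphi$.
\end{definition}

Since $\alpha\wedge\beta=\rho\,d\varphi\wedge\beta$ near $K$, the form $d\varphi$ is positive there.

\begin{example}\label{ex:openbook}
The open book on the fold in Proposition \ref{prop:contact} is an affine book, with $\theta=0$, $\alpha=d\psi$ and $\rho=1$. The cover $\pr$ is trivial over the binding because the binding is connected and null-homologous.
\end{example}

\subsection{Removing the binding}

\begin{lemma}\label{lem:cap}
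Let $(W,\omega,\tau)$ be a folded domain with closure $M$, whose fold carries an affine book $(K,\alpha,\theta)$. Choose a lift $\widetilde K\subset\partial W$ of $K$. Let $P$ be a compact oriented surface with $\partial P=-K$. Then attaching one copy of $P\times B^2$ along $\widetilde K$, and one along $\tau\widetilde K$, produces a folded domain with closure and fold
\[
\big(M\setminus(K\times \Int B^3)\big)\cup(P\times S^2),\qquad \big(D\setminus(K\times\Int B^2)\big)\cup(P\times\TT).
\]
The fold carries a positive affine form, equal to $(\alpha,\theta)$ on the first piece and to $(d\psi,0)$ on the second.
\end{lemma}

\begin{proof}
Near a component of $\widetilde K$ use the collar \eqref{eq:collar} with $\eta=d\varphi$, and put $b=s-\rho a$. Then
\[
\omega=db\wedge d\varphi+da\wedge d\psi,\qquad W=\{a\leq-b/\rho\}.
\]
Fix a small $\delta>0$. Choose a smooth non-increasing function $g:\RR\to[\delta,\infty)$ with $g(b)=-b/\rho$ for $b\leq-2\rho\delta$, with $g(b)>-b/\rho$ otherwise, and with $g=\delta$ near $b=0$. In these coordinates, enlarge $W$ to $\{b\leq0,\ a\leq g(b)\}$.

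Give $P$ an area form which equals $db\wedge d\varphi$ on a collar $\{b\geq 0\}$ of each boundary component. Glue on $P\times B_\delta$, with the product symplectic form, along $\{b=0\}$. The result is a symplectic manifold with smooth boundary. Along the new part of the boundary the vector field $\partial_a$ points outwards, so $d\psi=\iota_{\partial_a}\omega$ is positive there. By \eqref{eq:binding}, the pair $(d\psi,0)$ extends $(\alpha,\theta)$.

Make the same attachment along $\tau\widetilde K$, using the same coordinates. Then $\tau$ extends by exchanging the two new parts of the boundary, and it preserves $\beta$ and the orientation. In the closure, the two copies of $P\times B^2$ are glued to form $P\times S^2$.
\end{proof}

\subsection{Handles along curves in a leaf}

\begin{lemma}\label{lem:handle}
Let $(W,\omega,\tau)$ be a folded domain whose fold carries a positive affine form $(\alpha,\theta)$. Let $\ell\subset D$ be an embedded circle tangent to $\ker\alpha$, near which $\theta=0$ and $\pr$ is trivial. Then, for a suitable framing of $\ell$, attaching a two-handle along each of the two lifts of $\ell$ produces a folded domain whose fold carries a positive affine form. This form agrees with $(\alpha,\theta)$ away from $\ell$, and $\theta$ is extended by zero.
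\end{lemma}

\begin{proof}
We first find a normal form near $\ell$. There $\alpha$ is closed and has period zero, so $\alpha=dz$ with $z|_\ell=0$. On the surface $\{z=0\}$ the form $\beta$ is an area form. It therefore equals $du\wedge dv$, for coordinates $(u,v)\in(-\epsilon,\epsilon)\times\TT$ with $\ell=\{u=0\}$. Extend $u$ and $v$ to be constant along $\ker\beta$. Since $\beta$ is closed, we obtain $(\alpha,\beta)=(dz,du\wedge dv)$ near $\ell$.

Now consider $\RR^2_x\times\RR^2_y$ with
\[
\omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad Z=x\cdot\partial_x-y\cdot\partial_y,\qquad \iota_Z\omega_0=d(x\cdot y).
\]
The vector field $Z$ points out of $\Omega=\{|x|^2\leq|y|^2-1\}$. Hence $d(x\cdot y)$ is a closed positive form on $\partial\Omega$. It vanishes on the tangent vectors of the circle $\ell_0=\{x=0,\ |y|=1\}$, so the normal form applies to $\ell_0$ as well. Together with \eqref{eq:collar}, this identifies a neighbourhood in $W$ of a lift of $\ell$ symplectically with a neighbourhood of $\ell_0$ in $\Omega$, in such a way that $\alpha=d(x\cdot y)$ on the boundary.

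Fix a small $\delta>0$. Choose a smooth non-decreasing function $g:[0,\infty)\to(0,\infty)$ with $g(r)=r-1$ for $r\geq1+\delta$, and $g(r)>r-1$ otherwise. Enlarging $\Omega$ to $\{|x|^2\leq g(|y|^2)\}$ attaches a two-handle along a small neighbourhood of $\ell_0$. On the new boundary $x\neq0$, so
\[
Z\big(|x|^2-g(|y|^2)\big)=2|x|^2+2|y|^2g'(|y|^2)>0 .
\]
Thus $d(x\cdot y)$ is a closed positive extension of $\alpha$. Make the same attachment along the other lift of $\ell$, and extend $\tau$ as before.
\end{proof}

\section{An affine book on the three-torus}\label{sec:torus}

This section contains the central construction of the article.

\begin{proposition}\label{prop:torus}
There is a folded domain $X_+\sqcup X_-$, with $X_\pm\cong B^2\times\TT^2$ and with exact symplectic form, whose closure is $S^1\times S^3$ and whose fold $\TT^3$ carries an affine book with the following properties.
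\begin{enumerate}
\item The binding has three components $K_1,K_2,K_3$, and $[K_1]+[K_2]+[K_3]$ generates $H_1(S^1\times S^3;\ZZ)$.
\item There is a connected embedded surface $S\subset\TT^3\setminus K$, tangent to $\ker\alpha$, which near each $K_i$ is the annulus $\{\psi=0\}$. The form $\theta$ vanishes near $S$.
\item The form $\theta$ is supported in a collar $\TT^2\times[0,1]$ disjoint from the binding. There it is the differential of a function of the second factor, whose values at the two ends differ by $\log 2$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section.

\subsection{The spiral and the triangle}

Put
\[
e_0=(1,0),\qquad e_1=(0,1),\qquad e_2=(-1,-1),\qquad e_3=(2,0)=2e_0 .
\]
The differences $w_i=e_i-e_{i-1}$ are the primitive vectors
\[
w_1=(-1,1),\qquad w_2=(-1,-2),\qquad w_3=(3,1).
\]
The integers
\begin{equation}\label{eq:ni}
n_i=\det(e_{i-1},w_i)=\det(e_i,w_i)
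\end{equation}
are $n_1=1$, $n_2=1$ and $n_3=2$, and in particular they are positive.

Since $5w_1+4w_2+3w_3=0$ and $\det(w_1,w_2)>0$, there is a triangle whose sides, traversed counterclockwise, point in the directions $w_1,w_2,w_3$. Round its corners to obtain a smooth convex domain $\Delta\subset\RR^2$. Its boundary consists of three straight \emph{sides} and three \emph{corners}. Along a corner, the tangent vector is a non-negative combination of the two adjacent $w_i$. Let
\[
X=\Delta\times\TT^2\subset T^*\TT^2,\qquad \omega=dp_1\wedge dq_1+dp_2\wedge dq_2 .
\]
A vector $e\in\RR^2$, viewed as a constant vector field on $\Delta$, satisfies $\iota_e\omega=e\cdot dq$. This closed form is therefore positive over those points of $\partial\Delta$ where $e$ points outwards. These are the points where the tangent vector $w$ satisfies $\det(e,w)>0$.

\subsection{The book over the corners}

For $i=1,2$, over the corner between sides $i$ and $i+1$, set $\alpha=e_i\cdot dq$ and $\theta=0$. By \eqref{eq:ni} we have $\det(e_i,w_i)>0$ and $\det(e_i,w_{i+1})>0$, so $\alpha$ is positive.

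On the corner which runs from side $3$ to side $1$, choose a positive function $f$ equal to $2$ near the beginning and to $1$ near the end. Set
\[
\alpha=f\,e_0\cdot dq,\qquad\theta=d\log f .
\]
Then $d\alpha=\theta\wedge\alpha$, and $\alpha$ passes from $e_3\cdot dq$ to $e_0\cdot dq$. It is positive because $\det(e_0,w_3)=\det(e_0,w_1)=1$. We extend $\theta$ by zero to $\partial X$, which gives property (3).

\subsection{The book over the sides}

Over side $i$ we have to pass from $e_{i-1}\cdot dq$ to $e_i\cdot dq$. Parametrise the side as $p=p^0+xw_i$, with $x$ in an interval $I$. Choose $u_i\in\ZZ^2$ with $\det(u_i,w_i)=1$. Then $\varphi=u_i\cdot q$ and $y=w_i\cdot q$ are coordinates on $\TT^2$. In these coordinates $\beta=dx\wedge dy$, and $d\varphi$ is positive. By \eqref{eq:ni} there is an integer $j_i$ with
\[
e_{i-1}\cdot dq=n_i\,d\varphi+j_i\,dy,\qquad e_i\cdot dq=n_i\,d\varphi+(j_i+1)\,dy .
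\]

Fix an interior point $o$ of the annulus $I\times\TT_y$, and let $(a,\vartheta)$ be polar coordinates around it, so that $dx\wedge dy=da\wedge d\vartheta$. There is a closed one-form $\chi$ on $(I\times\TT)\setminus\{o\}$ which equals $j_i\,dy$ near the initial boundary circle, $(j_i+1)\,dy$ near the final one, and $d\vartheta$ near $o$. Indeed, the only obstruction is the relation between the three periods given by Stokes' theorem, and it reads $(j_i+1)-j_i=1$. Set
\[
K_i=\TT_\varphi\times\{o\},\qquad \alpha=n_i\,d\varphi+\chi .
\]
The form $\alpha$ is closed, it agrees with the forms chosen over the adjacent corners, and $\alpha\wedge\beta=n_i\,d\varphi\wedge\beta>0$. Near $K_i$ put $\psi=\vartheta+n_i\varphi$. Then
\[
\alpha=d\psi,\qquad\beta=da\wedge(d\psi-n_i\,d\varphi),
\]
which is \eqref{eq:binding} with $\rho=n_i$.

\subsection{The surface $S$}

Let $Y^\circ$ be the part of $\partial X$ lying over the arc from the beginning of side $1$ to the end of side $3$, with thin open tubes around the $K_i$ removed. On $Y^\circ$ the form $\alpha$ is closed. The group $H_1(Y^\circ;\ZZ)$ is generated by the homology of the initial torus and by the meridians of the $K_i$, so the periods of $\alpha$ are integers. Thus $\alpha=dF$ for a map $F:Y^\circ\to\TT$.

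Both $F$ and its restriction to $\partial Y^\circ$ are submersions, so $F$ is a fibre bundle. It has degree one on a meridian, so its fibres are connected. After rotating the polar coordinates we may assume that $\psi=F$ near each $K_i$. The fibre $F^{-1}(0)$, extended radially into the tubes, is the surface $S$ required in property (2).

\subsection{The closure}

Let $X_+$ and $X_-$ be two copies of $X$, and use the coordinates $(x,y,\varphi)$ of side $1$. Choose a function $\kappa:I\to\RR$ equal to $0$ near the beginning of $I$ and to $1$ near its end. Define $\phi:\partial X_+\to\partial X_-$ by
\[
\phi(x,y,\varphi)=(x,y,\varphi+\kappa(x))
\]
over side $1$, and as the identity elsewhere. It preserves the orientation and the form $\beta=dx\wedge dy$. Hence $\tau=\phi\sqcup\phi^{-1}$ makes $X_+\sqcup X_-$ a folded domain. We identify its fold with $\partial X_+$, where we have just constructed an affine book.

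The closure is the product of $\TT_y$ with the union of two solid tori $\Delta\times\TT_\varphi$, glued by a clutching function of degree one. It is therefore $S^1\times S^3$, and integration of $dy=w_1\cdot dq$ identifies its first homology with $\ZZ$. Writing $w_1$ in the basis $(u_i,w_i)$ shows that $\int_{K_i}w_1\cdot dq=\det(w_1,w_i)$. Consequently
\[
[K_1]+[K_2]+[K_3]=\det(w_1,w_1+w_2+w_3)=\det(w_1,e_3-e_0)=\det(w_1,e_0)=-1 .
\]
This is property (1), and Proposition \ref{prop:torus} is proved. \qed

\begin{remark}
The last computation is where holonomy is needed. For a closed polygon, that is for $e_3=e_0$, one could take $\theta=0$, and the binding would be null-homologous.
\end{remark}

\section{The existence theorem}\label{sec:proof}

We now assemble the constructions of the previous sections.

\subsection{Proof of the main result}

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected four-manifold, let $m\geq 3$ be odd, and let $c\in H^2(M;\ZZ)$. Then $M$ admits a $b^m$-symplectic structure $(A,\omega)$ with $c_1(A)=c$ if and only if $c\equiv w_2(M)$ modulo $2$. In that case one can arrange that $D$ is non-empty and connected, that $\omega$ is exact on $M\setminus D$, and that the holonomy of $A$ consists of linear maps $x\mapsto\pm2^{j/(m-1)}x$ with $j\in\ZZ$.
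\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem:bundle}. Suppose that it holds. Let $W_0$ be the folded domain of Proposition \ref{prop:contact}. By Example \ref{ex:openbook}, its fold carries an affine book with connected binding $K_0$. Consider the folded domain $W_0\sqcup X_+\sqcup X_-$. Its closure is $M\sqcup(S^1\times S^3)$, and its fold carries an affine book with binding $K_0\cup K_1\cup K_2\cup K_3$.

\emph{Step 1: removing the binding.} Let $P$ be a sphere with four holes, with boundary circles $\partial_0,\dots,\partial_3$. Apply Lemma \ref{lem:cap}, gluing $\partial_i$ to $K_i$ and choosing the lifts of $K_1,K_2,K_3$ in $\partial X_+$. The new fold is connected and carries a positive affine form.

Write $P$ as the union of a collar $P_0$ of $\partial_0$ and a sphere with four holes $Q$. The boundary of $Q$ consists of $\partial_1,\partial_2,\partial_3$ and a circle $\partial'$ parallel to $\partial_0$.

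\emph{Step 2: two more handles.} For $i=1,2$, choose disjoint arcs $\gamma_i\subset Q$ from $\partial_i$ to $\partial_3$. In the new fold, the surfaces $S$ and $Q\times\{0\}$ are joined along $\partial_1,\partial_2,\partial_3$ and lie in one leaf. The surface $S$ is connected, and it remains so after cutting along an arc between two different boundary circles. We can therefore close up $\gamma_1$ and $\gamma_2$ by disjoint arcs in $S$. This gives disjoint embedded circles $\ell_1,\ell_2$ in a leaf, near which $\theta=0$ and $\pr$ is trivial.

Apply Lemma \ref{lem:handle} to both circles, and call the resulting folded domain $W$. Its fold is connected and carries a positive affine form. By Proposition \ref{prop:torus}(3), the periods of $\theta$ lie in $\ZZ\log2$.

\emph{Step 3: the closure of $W$ is $M$.} Let $X'_\pm\subset W$ be the union of $X_\pm$, the adjacent copy of $Q\times B^2$, and the two handles attached on that side in Step 2.

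The surface $Q$ is obtained from a collar of $\partial_1\cup\partial_2\cup\partial_3$ by attaching two bands with cores $\gamma_1$ and $\gamma_2$. Attaching $Q\times B^2$ to $X_\pm$ thus amounts to attaching two one-handles. The circle $\ell_i$ meets the belt sphere of the $i$-th one-handle transversely in a single point, and it misses the other belt sphere. The two-handles therefore cancel the one-handles, whatever their framings.

It follows that $X'_+$ and $X'_-$ are obtained from $X_+$ and $X_-$ by attaching the same product cobordism. Gluing them along their boundaries gives $S^1\times S^3$ again, by a diffeomorphism which is the identity on the $X_\pm$ away from a collar.

Let $K'$ be the circle $\partial'\times\{\text{centre of }B^2\}$, which lies in their common boundary. The surface $Q$ shows that, suitably oriented, $K'$ is homologous to $K_1+K_2+K_3$. By Proposition \ref{prop:torus}(1), it generates $\pi_1(S^1\times S^3)=\ZZ$. Homotopic circles in a four-manifold are isotopic, so the complement of an open tubular neighbourhood of $K'$ is diffeomorphic to $S^1\times B^3$.

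The manifold $W$ is obtained from $W_0\sqcup X'_+\sqcup X'_-$ by attaching two copies of $P_0\times B^2$. Its closure is therefore
\[
\big(M\setminus(K_0\times\Int B^3)\big)\ \cup\ (P_0\times S^2)\ \cup\ \big((S^1\times S^3)\setminus(K'\times\Int B^3)\big).
\]
The middle piece is a cylinder over $S^1\times S^2$, and the last piece is $S^1\times B^3$. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{LP}. Hence the closure is diffeomorphic to $M$, by a diffeomorphism which is the identity on the first piece.

\emph{Step 4: the Chern class and exactness.} The folded domain has not been changed over the complement of a tubular neighbourhood of $K_0$ in $M$. So $c_1(E)=c$ by \eqref{eq:inj}.

Up to homotopy, $W$ is obtained by gluing each of $X'_+$ and $X'_-$ to $W_0$ along the circle $K'$. This circle is non-zero in $H_1(S^1\times S^3;\RR)$, and hence in $H_1(X'_\pm;\RR)$. By the Mayer--Vietoris sequence, $H_2(W;\RR)$ is generated by $H_2(W_0;\RR)$ and the groups $H_2(X'_\pm;\RR)=H_2(X_\pm;\RR)$. The symplectic form is exact on $W_0$ and on $X_\pm$, so it is exact on $W$.

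Proposition \ref{prop:unfold}, applied to $W$, now gives the required structure on $M$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:poisson}
Let $m\geq3$ be odd. Every closed connected orientable four-manifold admits a $b^m$-symplectic structure. In particular, it carries a Poisson structure which is symplectic away from a connected hypersurface, and has the form $x^m\partial_x\wedge\partial_y+\partial_u\wedge\partial_v$ around each point of that hypersurface.
\end{corollary}

\begin{proof}
The class $w_2(M)$ has an integral lift by \cite{HH}. Apply Theorem \ref{thm:main}, and invert the local form of Remark \ref{rem:local}.
\end{proof}

\begin{corollary}\label{cor:sphere}
The sphere $S^4$ admits a $b^m$-symplectic structure if and only if $m$ is odd and $m\geq3$. It admits none of Scott type.
\end{corollary}

\begin{proof}
Since $S^4$ is not almost complex, $D$ must be non-empty, and Lemma \ref{lem:bundle} excludes even $m$. Lemma \ref{lem:scott} excludes structures of Scott type. This covers $m=1$, because every hypersurface in $S^4$ has a defining function. The remaining values of $m$ occur by Corollary \ref{cor:poisson}.
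\end{proof}

\begin{example}
For $S^4$ one can start from $W_0=B^4\sqcup B^4$ and the open book of $S^3$ with disc pages, so Section \ref{sec:contact} is not needed. Each side of the singular hypersurface is then $B^2\times\TT^2$ with a single two-handle attached.

Taking products, $S^4\times\CP^{n-2}$ is $b^m$-symplectic for every $n\geq2$ and every odd $m\geq3$. On this manifold any product of $n$ classes of degree two vanishes. It is therefore not symplectic, and by Lemma \ref{lem:scott} it has no structure of Scott type.
\end{example}

\begin{example}
Let $m\geq3$ be odd. Since $w_2(\RP^4)=0$, the manifold $\RP^4$ is $b^m$-symplectic. The manifold $\RP^2\times\RP^2$ is not. Indeed, if $x_1,x_2$ are the generators of its mod $2$ cohomology, then $\mathrm{Sq}^1w_2=x_1^2x_2+x_1x_2^2\neq0$, so $w_2$ has no integral lift.
\end{example}

\subsection{What remains open}

Our method does not settle the existence problem for even $m$, nor in higher dimensions. For even $m$, the function $t^{1-m}$ in Proposition \ref{prop:unfold} changes sign across $D$. The two sides then induce opposite orientations on $D$, and the same handle can no longer be attached to both. In higher dimensions the binding of an open book is no longer a circle, and we do not know an analogue of Proposition \ref{prop:torus}.

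\begin{question}
Does every closed almost complex four-manifold admit a $b^2$-symplectic structure? Does $S^6$ admit a $b^m$-symplectic structure for some $m$?
\end{question}

\end{document}
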